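# Every trajectory spans a bush: an exact selection rule for large-amplitude vibrations of monoatomic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetry confines the vibrations of a monoatomic chain to certain sets of modes, called bushes. It does not say whether a given motion uses all the modes of its bush. We prove that it always does for interatomic potentials of the Buckingham (exp-6) type. For any number of atoms, any energy and any initial data, the affine hull of a nonconstant trajectory is exactly the bush prescribed by its symmetry. In a chain with fixed ends and $N$ mobile atoms, mode $k$ oscillates if and only if $k$ is a multiple of the greatest common divisor of $2(N+1)$ and the numbers of the initially excited modes. The theorem also covers periodic chains and extends to generic potentials. For the Lennard-Jones, Morse, Toda and FPU-$\alpha$ chains we prove the same rule for single-mode excitation, with at most finitely many exceptional amplitudes. The main proof combines Ax's transcendence theorem, the complex Toda flow and an analysis of atomic collisions in complex time.

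## 1. Introduction

In a harmonic chain every set of normal modes can vibrate while the others stay at rest. Anharmonic forces couple the modes. Since the experiment of Fermi, Pasta and Ulam (FPU) [1], a basic question has been which modes receive energy from a given initial excitation.

The theory of bushes of nonlinear normal modes [2] answers half of this question. The symmetry of the initial state is conserved, so modes of lower symmetry stay at rest at any amplitude. Chechin and Ryabov [3] developed this theory for chains with fixed ends. Their Theorem 3 also asserts the other half, namely that a root mode does involve all the modes allowed to it.

That half does not follow from symmetry. It fails in the harmonic chain, and in the FPU-$\beta$ chain odd modes never excite even ones. Even when all the permitted couplings are present, the forces on some mode could cancel along a special trajectory. We show that, for a standard class of interatomic potentials, such a cancellation never occurs.

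## 2. Synopsis of the present paper

### 2.1. The problem

The chain has $N$ mobile atoms of unit mass with displacements $x_1,\dots,x_N$, and fixed ends $x_0=x_{N+1}=0$. The bond lengths are $r_j=a+x_j-x_{j-1}$, where $a>0$ is arbitrary. With $f=-V'$, the equations of motion are
$$\ddot x_j=f(r_j)-f(r_{j+1}).\tag{1}$$
A *solution* means a real solution with positive bond lengths on an open time interval, which may be arbitrarily short. We ask which linear relations among the displacements can hold along a single solution.

### 2.2. Basic definitions

Put $n=2(N+1)$ and expand
$$x=\sum_{k=1}^NQ_k\varphi_k,\qquad \varphi_k(j)=\sin\frac{2\pi kj}{n}.$$

**Definition 1.** For a divisor $d$ of $n$, the *bush* $B_d$ is the span of the modes $\varphi_k$ with $d\mid k$. The *hull* of a solution is the smallest affine subspace containing all its configurations $x(t)$.

**Definition 2.** A potential is of *Buckingham type* if
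$$f(r)=P(e^{-r/b})+R(r),\qquad b>0,\tag{2}$$
where $P$ is a nonconstant real polynomial and $R$ is a real Laurent polynomial with a pole of order $s\ge2$ at $r=0$.

Examples are:

- the Buckingham potential $Ae^{-r/b}-Cr^{-6}$ and the Born–Mayer–Huggins potential;
- the Morse potential with an added dispersion term;
- the Lennard-Jones (L-J) potential plus $ce^{-r}$, for any $c\ne0$.

### 2.3. Novelty of the paper

**Theorem 1.** *Let the potential be of Buckingham type, and let $x(t)$ be any nonconstant solution of (1). Let $d$ be the greatest common divisor of $n$ and of all $k$ with $(Q_k,\dot Q_k)\ne(0,0)$ at the initial instant. Then the hull of the solution is $B_d$.*

*Equivalently, $Q_k\equiv0$ when $d\nmid k$, while the functions $1,Q_d,Q_{2d},\dots$ are linearly independent on every time interval.*

There is no smallness or nonresonance assumption, and no exceptional set of initial data or parameters. Theorem 2 gives the corresponding result for periodic chains, and Theorem 3 extends both to generic potentials.

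The pure L-J potential is not of the form (2). For it we prove the rule only for single-mode excitation, which is the setting of [3], and outside finitely many amplitudes (Theorem 4).

## 3. Earlier work on bushes and selection rules

Closed sets of modes in FPU chains were found from the coupling coefficients by Bivins, Metropolis and Pasta [4], Poggi and Ruffo [5] and Shinohara [6]. Chechin, Novikova and Abramenko [7] and Rink [8] obtained them as fixed-point spaces of symmetry groups. The embedding of a chain with fixed ends into a ring, used in Section 5, appears in [8] and [3].

These works concern subspaces in which *every* initial state remains. Theorem 1 needs only one arc of one trajectory to lie in a hyperplane, and the hyperplane need not be invariant.

At small amplitude, the successive generation of harmonics is known from work on $q$-breathers [9] and on FPU mode packets [10]. We use this hierarchy in Section 9.

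Related statements about single solutions are known for generic coupled cell networks [11, 12]. They allow general perturbations of the network equations. Here the system is a fixed Hamiltonian chain with one explicit potential.

## 4. The simplest example: two mobile atoms

For $N=2$ the mode patterns are $[1,1]$ and $[1,-1]$. Suppose that the amplitude of the second is constant along a nonconstant solution. Then $r_2$ is constant, $r_1+r_3=c>0$, and $r_1$ varies. The equation
$$0=\ddot r_2=2f(r_2)-f(r_1)-f(r_3)$$
shows that $f(r)+f(c-r)$ is constant. This contradicts the pole of $f$ at $r=0$.

For general $N$, a resting mode gives a relation $\sum_j\ell_jf(r_j(t))=0$ among many unknown functions, and no functional equation for $f$ follows. We shall again use the pole. The difficulty is to show that every bond can be brought to it, accompanied only by the bonds proportional to it.

## 5. Symmetry of the normal modes and passage to a ring

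Consider (1) on a ring of $n\ge3$ atoms, with $j\in\mathbb Z_n$, in the space $E=\{x:\sum x_j=0\}$. Put $\alpha_j=e_j-e_{j-1}$. Then
$$r_j=a+\alpha_j\cdot x,\qquad \ddot x=\sum_jf(r_j)\,\alpha_j .\tag{3}$$
The vectors $\alpha_j$ span $E$, and $\sum\alpha_j=0$ is their only linear relation up to a factor. The product $\alpha_i\cdot\alpha_j$ equals $2$ for $i=j$, $-1$ for neighbouring bonds, and $0$ otherwise.

The shift $(\mathcal Tx)_j=x_{j+1}$ and the inversion $(\mathcal Ix)_j=-x_{-j}$ generate a dihedral symmetry group. It permutes the bond lengths by the rotations and reflections of the ring.

**Theorem 2.** *For a potential of Buckingham type, the hull of any nonconstant solution of (3) is $\operatorname{Fix}G$, where $G$ is the subgroup of the dihedral group fixing its initial position and velocity.*

*Deduction of Theorem 1.* Extend a solution with fixed ends to an odd sequence of period $n=2(N+1)$. Then $G$ contains $\mathcal I$, so $G=\langle\mathcal I,\mathcal T^M\rangle$, where $M\mid n$ is the least period of the initial data. A combination of modes has period $M$ exactly when all its mode numbers are divisible by $n/M$. Hence $d=n/M$ and $\operatorname{Fix}G=B_d$. ∎

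From now until the end of Section 8.1 we fix a nonconstant solution of (3) and prove Theorem 2.

## 6. The high-velocity limit of a trajectory

### 6.1. Algebraic closure of the trajectory

Let $P$ have degree $m$ and leading coefficient $\kappa$, and let $\gamma r^{-s}$ be the most singular term of $R$. Choose the unit of length so that $b=m$. Put $v=\dot x$ and $y_j=e^{-r_j/m}$.

We now treat $z=(x,v,y)$ as independent coordinates on $E_{\mathbb C}\times E_{\mathbb C}\times\mathbb C^n$, with the bilinear dot product. Let $\Omega$ be the set where all $r_j\ne0$. Consider the vector fields $\xi_\varepsilon$ given by
$$\dot x=v,\qquad \dot v=\sum_j\varepsilon^{2m}\big[P(y_j/\varepsilon^2)+R(r_j)\big]\alpha_j,\qquad \dot y_j=-\tfrac1m(\alpha_j\cdot v)\,y_j .\tag{4}$$
They are polynomial in $\varepsilon$. Our solution is a trajectory of $\xi_1$. For $\varepsilon\neq0$, the map $(x,v,y)\mapsto(x,\varepsilon^mv,\varepsilon^2y)$ takes trajectories of $\xi_1$ to those of $\xi_\varepsilon$, with time rescaled.

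Write $\eta_j=\kappa y_j^m$. The field $\xi_0$ is polynomial in $z$ and gives the Toda equations
$$\dot x=v,\qquad \dot v=w:=\sum_j\eta_j\alpha_j,\qquad \dot\eta_j=-(\alpha_j\cdot v)\,\eta_j .\tag{5}$$

We use the following complex objects.

- $W$ is the linear span of the velocities of our solution.
- $Y$ and $X$ are the Zariski closures of the curves $x(t)$ and $z(t)$. They are irreducible because the curves are analytic.
- $\mathcal X$ is the Zariski closure of $\{(x,\varepsilon^mv,\varepsilon^2y,\varepsilon):(x,v,y)\in X,\ \varepsilon\ne0\}$. It is irreducible of dimension $\dim X+1$.
- $L$ is the Zariski closure of $\{z\in\Omega:(z,0)\in\mathcal X\}$.

By Krull's principal ideal theorem, every irreducible component of $L$ has dimension $\dim X$. Every point of $L\cap\Omega$ is an ordinary limit of points $z_\nu$ with $(z_\nu,\varepsilon_\nu)\in\mathcal X$ and $0\ne\varepsilon_\nu\to0$.

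The derivation $\xi_1$ preserves the ideal of $X\cap\Omega$. Therefore (4), together with $\dot\varepsilon=0$, is tangent to $\mathcal X$ over $\Omega$, and $\xi_0$ is tangent to each component of $L$. Solutions remain in these varieties when continued along paths in complex time.

On $\mathcal X$ we have $x\in Y$, $v\in W$ and $\prod y_j=\varepsilon^{2n}e^{-na/m}$. Consequently
$$x\in Y,\qquad v\in W,\qquad w\in W,\qquad \prod_jy_j=0\qquad\text{on }L.\tag{6}$$

Call a component of $L$ *dominant* if its $x$-projection is Zariski dense in $Y$.

**Lemma 1.** *A dominant component exists, and $y\not\equiv0$ on it.*

*Proof.* The set $L$ contains all the points $(x(t),0,0)$, so some component $\Lambda$ is dominant.

Ax's theorem [13] states that if analytic functions $u_1,\dots,u_l$ of $t$, with $l\ge1$, are linearly independent over $\mathbb Q$ modulo constants, then
$$\operatorname{trdeg}_{\mathbb C}\mathbb C(u_1,\dots,u_l,e^{u_1},\dots,e^{u_l})\ge l+1 .$$
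Apply it to a maximal such subset of the functions $-r_j/m$. Since $\dim Y\le l$, we get $\dim\Lambda=\dim X>\dim Y$. Thus $(v,y)\not\equiv0$ on $\Lambda$.

Suppose that $y\equiv0$ on $\Lambda$, and choose $j$ with $\alpha_j\cdot v\not\equiv0$ there. In the normalization of $\mathcal X\cap(\Omega\times\mathbb C)$, take a prime divisor above $\Lambda$. Let $h>0$ and $k$ be the orders of $\varepsilon$ and $y_j$ along it. Then $g=y_j^h/\varepsilon^k$ restricts to a nonzero rational function on this divisor, and
$$\xi_\varepsilon g=-\tfrac hm(\alpha_j\cdot v)\,g .$$

By Seidenberg's theorem [14], a derivation of a finitely generated domain over $\mathbb C$ preserves its integral closure. Our derivation annihilates $\varepsilon$, so it also preserves the minimal primes over $(\varepsilon)$. The last identity therefore restricts to the divisor.

Taking the norm to $\mathbb C(\Lambda)$ gives a nonzero rational function $g_0$ with $\xi_0g_0=-c(\alpha_j\cdot v)g_0$ and $c>0$. The trajectories of $\xi_0$ in $\Lambda$ are the lines $(x+tv,v,0)$. On a general such line, $g_0$ would be both a rational function of $t$ and a nonconstant exponential. This is impossible. ∎

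### 6.2. Translations produced by the Toda flow

For $u\in E_{\mathbb C}$ write $z+u=(x+u,v,y)$. For a set $S$ of bonds, let $S^+$ consist of these bonds and their neighbours.

**Lemma 2.** *Let $z\in L$ and $S=\{j:y_j\ne0\}$.*

*(a) $z+\mathbb Cw\subset L$.*

*(b) For each $j\in S^+$ there is an integer vector $u\in E$ with $\alpha_j\cdot u\ne0$ and $z+\mathbb Cu\subset L$. Moreover, $\alpha_j\cdot w\not\equiv0$ along the $\xi_0$-trajectory of $z$.*

*Proof.* Along this trajectory define $\tau_j$ by $(\log\tau_j)''=\eta_j$, $\tau_j(0)=1$, $\tau_j'(0)=0$. Then
$$x(t)=x+tv+\sum_j\alpha_j\log\tau_j(t),\qquad y_j(t)=y_j\,e^{-\alpha_j\cdot(x(t)-x)/m},\tag{7}$$
and $\tau_j\equiv1$ for $j\notin S$.

By (6), $S$ is not the whole ring, so (5) splits into open Toda chains. We use their classical solution [15, 16]. For a chain of atoms $1,\dots,l$, let $J$ be the tridiagonal matrix with
$$J_{kk}=-v_k(0),\qquad J_{k,k+1}=1,\qquad J_{k+1,k}=\eta_{k+1}(0).$$
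Then $\eta_{k+1}=(\log\theta_k)''$, where $\theta_k$ is the leading $k\times k$ minor of $e^{tJ}$. By analyticity this holds for complex data. Hence every $\tau_j$ is an entire function of order at most one.

For $t_0\in\mathbb C$ put
$$u(t_0)=\sum_j(\operatorname{ord}_{t_0}\tau_j)\,\alpha_j,$$
and let $U$ be the complex span of these integer vectors. Continuing (7) $m$ times around $t_0$ restores $v$ and $y$ and adds $2\pi\mathrm i\,m\,u(t_0)$ to $x$. The group generated by these shifts is Zariski dense in $U$. Thus $z+U\subset L$.

Let $\ell$ be an integer vector orthogonal to $U$. Then $\prod\tau_j^{\ell\cdot\alpha_j}$ is entire, has no zeros, and has order at most one. By Hadamard's theorem its logarithm is linear in $t$, so $\ell\cdot w=0$. Since $U$ is a rational subspace, $w\in U$. This proves (a).

Each $\tau_j$ with $j\in S$ has a zero $t_0$, for otherwise Hadamard's theorem would give $\eta_j\equiv0$. At this zero $\eta_j$ has a double pole, so (7) gives $\alpha_j\cdot u(t_0)=2$.

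If $j\in S^+\setminus S$, take a zero $t_0$ of $\tau_{j-1}\tau_{j+1}$. Then $\alpha_j\cdot u(t_0)<0$.

In both cases $\alpha_j\cdot x(t)$ has a logarithmic singularity. Its second derivative $\alpha_j\cdot w$ is therefore not identically zero. This proves (b). ∎

## 7. Collisions and their propagation along the chain

### 7.1. A single collision

**Definition 3.** Two bonds belong to the same *class* if the ratio of their lengths is constant along our solution.

Let $C$ be a class and $j\in C$. For $i\in C$ we have $r_i=c_ir_j$ on $Y$, with constants $c_i>0$. Put
$$\beta_C=\sum_{i\in C}c_i^{-s}\alpha_i .$$
Another choice of $j$ multiplies this real vector by a positive number. Since $\alpha_i\cdot u=c_i\,\alpha_j\cdot u$ on $W$,
$$\beta_C\cdot u=\Big(\sum_{i\in C}c_i^{1-s}\Big)\,\alpha_j\cdot u\qquad(u\in W).\tag{8}$$
When $\beta_C\ne0$, let $\rho_C$ be the orthogonal reflection that reverses $\beta_C$.

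**Lemma 3.** *Let $z=(x,v,y)\in L$. Suppose that $r_i(x)=0$ exactly for $i\in C$, and that $\alpha_j\cdot v\ne0$. Then $\beta_C\in W$, $\alpha_j\cdot\beta_C>0$, and $(x,\rho_Cv,y)\in L$.*

*Proof.* Write $\beta=\beta_C$, $r=r_j$ and $p=\alpha_j\cdot v$. By (8), $\beta\ne0$. With $r$ as the independent variable, equations (4) on $\mathcal X$ become
$$\frac{dx}{dr}=\frac vp,\qquad \frac{dy_i}{dr}=-\frac{(\alpha_i\cdot v)y_i}{mp},\qquad \frac{dv}{dr}=\frac{\varepsilon^{2m}r^{-s}\big(\gamma\beta+O(r)\big)+O(1)}{p}.\tag{9}$$
The error terms are uniform for $|\varepsilon|\le1$ and for $(x,y)$ near the given values.

*Approach.* Fix a small $\delta>0$ and a large $K$. The $\xi_0$-trajectory of $z$ contains a point of $L\cap\Omega$ with $r=\delta$, at distance $O(\delta)$ from $z$. Approximate it by points of $\mathcal X$ with $0\ne\varepsilon_\nu\to0$. After a small motion along their trajectories, these points also have $r=\delta$.

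Put $h_\nu=|\varepsilon_\nu|^{2m/(s-1)}$, and continue the solutions along the real segment from $r=\delta$ to $r=Kh_\nu$. While the state stays near $z$, (9) bounds its total change by a constant times
$$\int_{Kh_\nu}^{\delta}\big(1+h_\nu^{s-1}r^{-s}\big)\,dr\le\delta+K^{1-s}.\tag{10}$$
The constant is independent of $\delta$, $K$ and $\nu$. So the state does stay near $z$ on the whole segment.

Pass to a subsequence for which the final states converge and $\gamma\varepsilon_\nu^{2m}h_\nu^{1-s}\to\gamma_0$. Here $|\gamma_0|=|\gamma|\ne0$.

*Turning.* Put $r=h_\nu\sigma$. On compact sets where $\sigma\ne0$ and $p\ne0$, equations (9) converge uniformly to
$$\frac{dx}{d\sigma}=0,\qquad\frac{dy}{d\sigma}=0,\qquad \frac{dv}{d\sigma}=\frac{\gamma_0\sigma^{-s}}{p}\,\beta .$$
The solutions therefore converge along every compact path on which the limiting solution has $\sigma\ne0$ and $p\ne0$. All their velocities lie in $W$, so $\beta\in W$. Then (8) gives $\alpha_j\cdot\beta>0$.

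In the limit, the component of $v$ orthogonal to $\beta$ is constant, and
$$p^2=p_\infty^2-\frac{2\gamma_0\,\alpha_j\cdot\beta}{s-1}\,\sigma^{1-s}.$$
The constant $p_\infty^2$ is nonzero when $\delta$ is small and $K$ is large. Hence the right side has a simple zero. Follow a loop based at $\sigma=K$ that encircles this zero and no other zero or pole. It changes $p$ to $-p$. By (8), it changes the limiting velocity by the reflection $\rho_C$.

*Departure.* Continue the solutions back to $r=\delta$. Estimate (10) applies again, now near $(x,\rho_Cv,y)$. A subsequence converges to a point of $L$ within $O(\delta+K^{1-s})$ of $(x,\rho_Cv,y)$. Let $\delta\to0$ and $K\to\infty$. Since $L$ is closed, the lemma follows. ∎

The translations of Lemma 2 let us avoid simultaneous collisions of different classes.

**Lemma 4.** *Let $\Lambda$ be a dominant component and $j\in C$. Suppose that $\alpha_j\cdot v\not\equiv0$ on $\Lambda$, and that $\Lambda+\mathbb Cu=\Lambda$ for some $u$ with $\alpha_j\cdot u\ne0$. Then $\beta_C\in W$, $\alpha_j\cdot\beta_C>0$, and $(x,\rho_Cv,y)\in L$ for every point of $\Lambda_j=\Lambda\cap\{r_j=0\}$.*

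*Proof.* The set $\Lambda_j$ is the projection of $\Lambda$ along $u$. It is therefore irreducible, and $\alpha_j\cdot v\not\equiv0$ on it.

If $r_i$ vanishes on $\Lambda_j$, then
$$r_i-\frac{\alpha_i\cdot u}{\alpha_j\cdot u}\,r_j$$
vanishes on $\Lambda$. By dominance it vanishes on $Y$, so $i\in C$. Thus Lemma 3 applies on a dense open subset of $\Lambda_j$. Taking the closure completes the proof. ∎

### 7.2. Propagation to all bonds

**Lemma 5.** *For every class $C$, $\beta_C\in W$.*

*Proof.* Choose a dominant component, and let $S$ be the set of $j$ for which $y_j\not\equiv0$ on it. By Lemma 1, $S$ is nonempty. Let $\mathcal M$ be the set of all dominant components with this same $S$.

Let $H$ consist of the vectors $u$ such that, for every $\Lambda\in\mathcal M$,

1. $\Lambda+\mathbb Cu=\Lambda$;
2. $u$ lies in the linear span of the velocities $v$ occurring on $\Lambda$.

Then $H$ is a linear subspace of $W$. We show that it contains every $\beta_C$.

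*Step 1: the class $C$ contains a bond $j\in S^+$.*

Fix $\Lambda\in\mathcal M$. By Lemma 2(b), a dense open subset of $\Lambda$ is covered by the Zariski closed sets $\{z:z+\mathbb Cu\subset L\}$, where $u$ runs over the integer vectors with $\alpha_j\cdot u\ne0$. An irreducible complex variety is not a countable union of proper closed subsets. Hence $\Lambda+\mathbb Cu\subset L$ for one such $u$. This set is irreducible and contains the component $\Lambda$, so it equals $\Lambda$.

The same irreducibility argument, with Lemma 2(a), gives $z+\mathbb Cw\subset\Lambda$ for all $z\in\Lambda$. Lemma 2(b) also gives $\alpha_j\cdot w\not\equiv0$ on $\Lambda$, and hence $\alpha_j\cdot v\not\equiv0$. So Lemma 4 applies.

Take $z\in\Lambda$ with $\alpha_j\cdot w\ne0$. Translate it along $w$ to $\Lambda_j$, reflect the velocity by Lemma 4, and translate back by Lemma 2(a). The last step is allowed because $w$ depends only on $y$. We obtain $(x,\rho_Cv,y)\in L$.

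Thus the image of $\Lambda$ under the velocity reflection lies in $L$. It has the same dimension as $\Lambda$, so it is a component, and $\xi_0$ is tangent to it. Consequently both $\xi_0$ and its conjugate by the velocity reflection are tangent to $\Lambda$.

Put $e=\beta_C/|\beta_C|$ and $p=e\cdot v$. Half the difference of these two fields is
$$\dot x=pe,\qquad \dot v=(e\cdot w)\,e,\qquad \dot y_i=-\tfrac1m\,p\,(\alpha_i\cdot e)\,y_i .$$
By (6) and (8), both $p$ and $e\cdot w$ are nonzero on a dense open subset of $\Lambda$. The trajectory through such a point can be written as
$$x(\sigma)=x+\sigma e,\qquad y_i(\sigma)=y_i\exp(-\sigma\,\alpha_i\cdot e/m),\qquad v(\sigma)=v+\big(p(\sigma)-p\big)e,$$
where
$$p(\sigma)^2=p^2+2\sum_i\eta_i\big(1-\exp(-\sigma\,\alpha_i\cdot e)\big).$$
Since $p(\sigma)$ is not constant, $e$ satisfies condition 2.

The functions $v(\sigma)$ and $y(\sigma)$ are algebraic over the field generated by the exponentials $\exp(c\sigma)$. The function $\sigma$ is transcendental over that field, because the functions $\sigma^k\exp(c\sigma)$ are linearly independent.

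Let a polynomial $F$ vanish on $\Lambda$. The polynomial
$$\lambda\mapsto F\big(x+\lambda e,\,v(\sigma),\,y(\sigma)\big)$$
has the transcendental root $\lambda=\sigma$, so all its coefficients vanish identically. Setting $\sigma=0$ gives $z+\mathbb Ce\subset\Lambda$. By density, $e$ satisfies condition 1. Hence $\beta_C\in H$.

*Step 2: $C$ is disjoint from $S^+$, and some $j\in C$ neighbours a bond of another class $C'$ with $\beta_{C'}\in H$.*

The coefficients of $\beta_{C'}$ are positive, so $\alpha_j\cdot\beta_{C'}<0$. Conditions 1 and 2 for $\beta_{C'}$ then show that Lemma 4 applies to $j$ on every $\Lambda\in\mathcal M$. With $\beta=\beta_C$, define the affine involution
$$\Phi(x,v,y)=\Big(x-\frac{2r_j}{\alpha_j\cdot\beta}\,\beta,\ \ v-\frac{2\,\alpha_j\cdot v}{\alpha_j\cdot\beta}\,\beta,\ \ y\Big).$$
By (8), its linear part acts on $W$ as $\rho_C$. We have $\alpha_i\cdot\alpha_k=0$ for $i\in C$ and $k\in S$. Therefore $\Phi$ commutes with the flow of $\xi_0$ on the set where $y$ is supported in $S$.

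Choose a point of $\Lambda_j$ with $\alpha_j\cdot v\ne0$. Every nearby $z\in\Lambda$ reaches $\Lambda_j$ after a short complex time. There $\Phi$ maps it into $L$, by Lemma 4. Flowing back gives $\Phi z\in L$. These points $z$ are Zariski dense in $\Lambda$, so $\Phi\Lambda$ is a component of $L$.

Its projection lies in $Y$ and has dimension $\dim Y$, so it is dominant. Its set $S$ is unchanged. Thus $\Phi$ permutes $\mathcal M$, and hence $\rho_CH=H$. The vector $\rho_C\beta_{C'}-\beta_{C'}\in H$ is a nonzero multiple of $\beta_C$, so $\beta_C\in H$.

Step 1 applies to at least one class. Since the ring is connected, the two steps reach all classes. ∎

## 8. The bush spanned by a trajectory

### 8.1. Proof of Theorem 2

Let $\mu$ be the number of classes. A vector $u\in W$ is determined by the numbers $\alpha_j\cdot u$, with one $j$ chosen from each class. The identity $\sum\alpha_j=0$ imposes a nontrivial relation on these numbers. Hence $\dim W\le\mu-1$.

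By Lemma 5, the $\mu$ vectors $\beta_C$ therefore satisfy a nontrivial relation $\sum t_C\beta_C=0$. In such a relation every $\alpha_i$ must have the same coefficient $t_Cc_i^{-s}$. As the $c_i$ are positive, they are equal within each class. So *bonds of one class have equal lengths*.

The relation is also unique up to a factor, so $\dim W=\mu-1$. The real subspace
$$\{x\in E:\ r_i=r_j\text{ whenever }i,j\text{ are in one class}\}\tag{11}$$
has dimension $\mu-1$ and contains the trajectory. It is therefore the hull, and $W$ is its complexification.

Colour the bonds by their classes. Since $\beta_C=\sum_{j\in C}\alpha_j$ belongs to (11), the number
$$\alpha_i\cdot\beta_C=2\cdot\mathbf 1_C(i)-\#\{\text{neighbours of }i\text{ in }C\}$$
depends only on the colour of $i$. Thus the colour of a bond determines the unordered pair of colours of its neighbours. Two consecutive colours then determine the entire sequence.

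If $i$ and $j$ have the same colour, then $i+1$ has the colour of $j+1$ or of $j-1$. Accordingly, the rotation or the reflection taking $i$ to $j$ preserves all colours.

So the classes are the orbits of the colour-preserving subgroup of the dihedral group, and (11) is its fixed-point space. This subgroup consists of the symmetries fixing the whole solution. By uniqueness for the Cauchy problem, it is $G$. ∎

### 8.2. An example: eleven mobile atoms

For $N=11$, Theorem 1 leaves exactly six possible hulls.

| $d$ | Modes of the bush | Single root modes |
|---|---|---|
| 8 | 8 | 8 |
| 6 | 6 | 6 |
| 4 | 4, 8 | 4 |
| 3 | 3, 6, 9 | 3, 9 |
| 2 | all even modes | 2, 10 |
| 1 | all modes | 1, 5, 7, 11 |

Every nonconstant motion started with modes 6 and 8 involves all five even modes. Every one started with modes 8 and 9 involves all eleven. No choice of amplitudes or phases can prevent this.

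The rule in [3] is phrased through the positions of immobile atoms, which do not detect inversion centres between atoms. Modes 4 and 8 above have the same immobile atoms, yet mode 8 has spatial period 3 and cannot excite mode 4. The divisor $d$ corrects this. It agrees with the tables of [3] for $N=19,20,21$.

For any $N$, the bush $B_d$ is one-dimensional exactly when $n/d$ is 3 or 4. Hence the only motions along a straight line, through the origin or not, are the modes $k=2(N+1)/3$ and $k=(N+1)/2$, when these are integers.

### 8.3. Nearly resting modes

Let $Z_k$ be the union of the equilibrium states and of the phase spaces $B_d\times B_d$ with $d\nmid k$.

**Corollary.** *Let the potential be of Buckingham type. Let $\mathcal K$ be a compact set of initial states whose solutions exist on $[0,T]$, with $T>0$. There are $c,\theta>0$ such that on $\mathcal K$*
$$\int_0^T\dot Q_k^2\,dt\ \ge\ c\,\operatorname{dist}\big((x(0),\dot x(0)),Z_k\big)^\theta .$$

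*Proof.* The integral is real analytic on the open set of initial states whose solutions exist on $[0,T]$. By Theorem 1 it vanishes exactly at the points of $Z_k$ in this set. The assertion is then the Łojasiewicz inequality [17], which bounds an analytic function below, on a compact set, by a power of the distance to its zero set. ∎

### 8.4. Generic potentials

Give $C^l(0,\infty)$, for $2\le l\le\infty$, the topology of uniform convergence of derivatives on compact sets.

**Theorem 3.** *For a residual set of potentials in $C^l(0,\infty)$, the conclusions of Theorems 1 and 2 hold for every number of atoms, every $a>0$ and every nonconstant solution.*

*Proof.* Fix $n$. Let $\Sigma$ be the set of triples $(x,v,\ell)\in E^3$ such that $x,v\in\operatorname{Fix}G$ and $\ell\perp\operatorname{Fix}G$ for some dihedral subgroup $G$. It is closed and does not depend on the potential.

For a positive integer $K$, let $\mathcal F_K$ be the set of potentials for which there exist $a\in[1/K,K]$, a unit vector $\ell\in E$ and a solution on $[-1/K,1/K]$ satisfying
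$$r_j\ge1/K,\qquad|\dot x|\le K,\qquad \ell\cdot\dot x\equiv0,$$
$$|\dot x(0)|+|\ddot x(0)|\ge1/K,\qquad \operatorname{dist}\big((x(0),\dot x(0),\ell),\Sigma\big)\ge1/K .$$
The hull of a solution always lies in the fixed-point space of its symmetry group. If it is smaller, that space contains a unit vector $\ell$ orthogonal to all the velocities. The potential then belongs to some $\mathcal F_K$.

Each $\mathcal F_K$ is closed by the Arzelà–Ascoli theorem. By Theorem 2 it contains no potential of Buckingham type. Such potentials are dense, since they include every polynomial plus $c(e^{-r}+r^{-1})$ with $c\ne0$. Thus $\mathcal F_K$ is nowhere dense. Taking the union over $K$ and $n$ finishes the proof. ∎

## 9. Root modes in the L-J and FPU chains

We return to fixed ends. Let $f$ be analytic on an open interval of admissible bond lengths containing $a$, and write
$$g(u)=f(a-u)-f(a)=\sum_{i\ge1}g_iu^i .$$
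Assume that
$$g_1>0,\qquad g_2>0,\qquad g_i\ge0\quad(i\ge3).\tag{12}$$

For the L-J force $f=c_1r^{-13}-c_2r^{-7}$ with $c_1,c_2>0$,
$$g_i=a^{-i}\Big[c_1a^{-13}\tbinom{12+i}{i}-c_2a^{-7}\tbinom{6+i}{i}\Big].$$
The ratio of the first binomial coefficient to the second increases with $i$. So (12) holds whenever $V''(a)=g_1>0$, that is, whenever the uniform chain is linearly stable. The same comparison works for the Morse force, where the ratio is $2^i$.

Condition (12) also holds for the Toda chain. It holds for the FPU chain with $\alpha\ne0$ and $\beta\ge0$, after replacing $x$ by $-x$ if necessary.

**Theorem 4.** *Assume (12). The solution with $x(0)=A\varphi_k$ and $\dot x(0)=0$ has hull $B_d$, where $d=\gcd(k,n)$, for all admissible $A$ outside a closed discrete set. For the L-J, Morse, Toda and FPU chains above, this set is finite.*

*Proof.* By symmetry the solution lies in $B_d$. On the doubled ring, the compressions $u_j=a-r_j$ satisfy
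$$\ddot u_j=g(u_{j+1})-2g(u_j)+g(u_{j-1}).$$
Put
$$\chi_l(j)=2\cos\frac{2\pi lk(j-\frac12)}{n},\qquad \omega_l=2\sqrt{g_1}\,\Big|\sin\frac{\pi lk}{n}\Big| .$$
Let $D=\dim B_d$. This is the number of integers $l$ with $1\le l<n/(2d)$. Up to nonzero factors, $\chi_1,\dots,\chi_D$ are the compression patterns of the $D$ distinct modes of $B_d$. Hence
$$u=\sum_{l=1}^Dq_l(t,\lambda)\chi_l,\qquad u(0)=\lambda\chi_1,\qquad\lambda=-A\sin(\pi k/n).$$

We have $\chi_i\chi_l=\chi_{i+l}+\chi_{|i-l|}$. By induction, the term of order $\lambda^l$ in $u$, for $l\le D$, contains only $\chi_1,\dots,\chi_l$. Thus $q_l=\lambda^lh_l(t)+O(\lambda^{l+1})$, where $h_1=\cos\omega_1t$ and
$$\ddot h_l+\omega_l^2h_l=-\frac{\omega_l^2}{g_1}\sum_{i\ge2}g_i\sum_{l_1+\dots+l_i=l}h_{l_1}\cdots h_{l_i}.$$

For $2\le l\le D$ we have $0<\omega_l<l\omega_1$. A second induction shows that $h_l$ is a finite sum of polynomials times $\exp(\mathrm i\omega t)$, with $|\omega|\le l\omega_1$. Its term of highest frequency is $C_l\exp(\mathrm i\,l\omega_1t)$, where $C_1=\frac12$ and
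$$C_l=\frac{\omega_l^2}{g_1(l^2\omega_1^2-\omega_l^2)}\sum_{i\ge2}g_i\sum_{l_1+\dots+l_i=l}C_{l_1}\cdots C_{l_i}>0$$
by (12).

The functions $\dot h_1,\dots,\dot h_D$ have different highest frequencies, so they are linearly independent. Being analytic, they admit orders $\nu_1,\dots,\nu_D\ge1$ with $\det\big(h_l^{(\nu_i)}(0)\big)\ne0$. Then
$$\Delta(\lambda)=\det\big(\partial_t^{\nu_i}q_l(0,\lambda)\big)$$
has a nonzero coefficient at $\lambda^{D(D+1)/2}$.

By the equations of motion, $\Delta$ is a polynomial in the values of $f$ and its derivatives at the points $a-\lambda\chi_1(j)$. It is therefore analytic on the whole interval of admissible amplitudes, and its zeros are isolated. Wherever $\Delta\ne0$, the velocities span $B_d$.

Finally, $\Delta$ is a rational function for the L-J chain and a polynomial for the FPU chain. For the Morse and Toda chains it is a finite linear combination of real exponentials. In each case it has finitely many real zeros. ∎

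## 10. Summary

For potentials of Buckingham type and for generic potentials, symmetry accounts for every linear relation that can hold along a nonconstant motion of a monoatomic chain, with fixed ends or periodic. Any arc of any such motion spans its whole bush. With fixed ends, the oscillating modes are thus determined by one greatest common divisor, at any amplitude and for any initial data.

For the L-J, Morse, Toda and FPU-$\alpha$ chains, the same rule holds for each root mode outside finitely many amplitudes. We have not proved it for all initial data in these chains, because the proof of Theorem 2 uses both the exponential term and the pole of the force.
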